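\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,stmaryrd,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exas}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lam}{\texorpdfstring{\ensuremath{\lambda}}{lambda}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Lamo}{\Lambda^o}
\newcommand{\comb}[1]{\mathbf{#1}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Int}[1]{\llbracket #1\rrbracket}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\Tok}{\mathrm{Tok}}
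\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\ins}[1]{\mathtt{#1}}

\begin{document}

\title{Turing Machines as a Complete Model of \lam-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turing machines and \lam-terms compute the same functions on numbers. They differ when the inputs are \lam-terms: modulo the usual notions of equality, machines compute operations that no \lam-term defines.
Barendregt asked for a model of \lam-calculus built on Kleene's application of codes, a problem that Della Penna, Intrigila and Manzonetto report as still open.

We construct an extensional \lam-model whose elements are classes of Turing machines, whose application is Kleene's, and in which every machine that respects the equality of the model can be effectively translated into a pure closed \lam-term.
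The construction rests on a definability theorem. We exhibit a Scott model, presented by three equations, in which every computable element is the denotation of a closed \lam-term without constants.
Its theory is maximal consistent and closed under the $\omega$-rule, and modulo this theory \lam-terms and Turing machines realize the same partial functionals at all finite types.
We also show that a model of this kind can have neither a recursively enumerable nor a semi-sensible theory, and we settle two consistency questions about addressing machines.
\end{abstract}

\maketitle

\section*{Introduction}

The \lam-calculus and Turing machines are the two oldest programming formalisms, and it has been known since the 1930s that they compute the same numerical functions~\cite{Kle36,Tur37}.
Both can also take programs as inputs. A \lam-term is applied directly to another one. A machine with code $a$ can be run on the code $b$ of another machine, and the result $\{a\}(b)$, if there is one, can be read as a code again.
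On such inputs the agreement breaks down. A machine may read the text of its argument and interleave several computations, while a \lam-term can only call its argument. Moreover, the application of \lam-terms is total, whereas Kleene's application $\{a\}(b)$ is partial and strict.

During his doctoral work~\cite{Bar71}, Barendregt tried to reconcile the two notions. We follow the account given by Della Penna, Intrigila and Manzonetto~\cite{DIM22}.
He was looking for a total combinatory algebra, based on Kleene's application, in which the translation between the two formalisms would be an interpretation in a model. Such a model would have to validate the $\omega$-rule, and this is how the rule was discovered.
The authors of~\cite{DIM22} report that the problem has no definite solution and that no \lam-model has been obtained from Turing machines. They build one from a different device, the addressing machine.

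The problem is stated informally, and some care is needed to make it precise. The recursion theorem allows one to copy a term model into Kleene's application, but the copy says nothing about the machines that lie outside it.
We therefore impose two requirements. The model should be \emph{complete}: every machine that acts on the model and respects its equality is equivalent to an element of the model. It should also be \emph{hard}: every element is denoted by a closed \lam-term. Both should hold effectively. Hardness and extensionality together account for the $\omega$-rule.

In this article we construct such a model. In terms of \lam-calculus alone, the result is that there is a consistent \lam-theory $\cU$, closed under the $\omega$-rule, with the following property.
\begin{quote}
\emph{An operation on closed \lam-terms modulo $\cU$ is computed by a Turing machine if and only if it is \lam-definable. The machine may diverge, in which case its result is read as $\Om$, and the defining term can be computed from the machine.}
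\end{quote}
The theory $\cU$ is that of a Scott-continuous model $\cD$. In the notation of intersection types, with $\emptyset$ for the empty intersection, $\cD$ is presented by the equations
\[
 \ast=\emptyset\to\ast,\qquad
 \pp=\emptyset\to\pp\to\pp\to\ast,\qquad
 \qq=\emptyset\to\qq\to\emptyset\to\qq\to\ast .
\]
The first equation alone gives Scott's $\cD_\infty$. We prove that, once the other two are added, \emph{every computable element of the model is the denotation of a pure closed \lam-term}. No coding of numbers or machines is built into the presentation.

The two recursive atoms work as follows. They have no effect on Curry's combinator $\comb Y$, which still denotes the least fixed point operator. A slightly different fixed point combinator detects them, and starts its iteration from a parallel test instead of $\bot$. With the second combinator we define the binary union of $\cD$ and its compact elements. With the first we take effective unions of compact elements.

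\medskip\noindent\textbf{Contents.}
Section~\ref{sec:pre} collects the classical results that we use.
In Section~\ref{sec:kleene} we formulate Barendregt's problem and reduce it to a question about \lam-theories. We also show what cannot be required: the model cannot contain all the machines acting on it, and its theory can be neither recursively enumerable nor semi-sensible (Proposition~\ref{prop:limits}).
The model $\cD$ is defined in Section~\ref{sec:model}, and the definability theorem is proved in Section~\ref{sec:def} (Theorem~\ref{thm:universal}).
Section~\ref{sec:main} contains the solution of the problem (Theorem~\ref{thm:main}) and the extension of Kleene's theorem to all finite types (Theorem~\ref{thm:higher}).
In Section~\ref{sec:am} we return to addressing machines, and prove that the extensional and sensible quotients proposed in~\cite{DIM22} are non-trivial (Theorem~\ref{thm:am}).

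\medskip\noindent\textbf{Related works.}
Each of our two requirements can be met separately by known means. Completeness holds for the computable part of an effectively given Scott model, by the argument of Myhill and Shepherdson~\cite{MS55,Ers77}, which we reuse. Hardness holds for copies of term models; see~\cite{GT23} for embeddings into Kleene's algebra.
Computable operations on closed terms modulo a theory were studied by Visser~\cite{Vis80} and by Statman and Barendregt~\cite{SB99}. Transfinite extensionality in Kleene's algebra is analyzed in~\cite{ST21}, and the theories of effective models in~\cite{BMS09}.

The classical definability theorems for continuous semantics add constants to the language, as in Scott's LAMBDA~\cite{Sco76} and Plotkin's parallel extension of PCF~\cite{Plo77}. Our simultaneous definition of compact elements and tests follows Plotkin's pattern, which Breuvart~\cite{Bre14} uses for models of the present kind in a calculus with primitive tests. For the pure calculus, a model in which all elements are definable was obtained by Ker, Nickau and Ong~\cite{KNO02}, with games in place of continuous functions.

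The idea that a recursive atom changes the meaning of a fixed point combinator is due to Park~\cite{Par76}. It underlies the semantic proofs of easiness by Baeten and Boerboom~\cite{BB79}, and the later constructions in which an unsolvable term denotes a prescribed continuous operator, such as the union~\cite{ADL04,BS06}. Those constructions build the web of the model in infinitely many steps around the operator to be defined. To our knowledge, it was not known that the pure \lam-terms can exhaust the computable elements of a continuous model, finitely presented or not.

\section{Preliminaries}\label{sec:pre}

\subsection{Lambda theories and term models}

Our reference is~\cite{Bar84}. All \lam-terms are pure, that is, without constants, and $\Lamo$ is the set of closed terms.

\begin{nota}
We write $\comb c_n$ for the $n$-th Church numeral and $\comb{Succ}$ for the successor, and we let
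\begin{gather*}
\comb I=\lambda x.x,\qquad \comb K=\lambda xy.x,\qquad \comb F=\lambda xy.y,\qquad \comb S=\lambda xyz.xz(yz),\\
\Om=(\lambda u.uu)(\lambda u.uu),\qquad \comb Y=\lambda f.(\lambda u.f(uu))(\lambda u.f(uu)).
\end{gather*}
\end{nota}

A \emph{\lam-theory} $\cT$ is a congruence on \lam-terms containing $\beta$-conversion. It is \emph{consistent} if it does not equate all terms, \emph{semi-sensible} if it never equates a solvable and an unsolvable term, and \emph{sensible} if it is consistent and equates all unsolvable terms. Sensible theories are semi-sensible. The theory $\cT$ is closed under the \emph{$\omega$-rule} if $M=_\cT N$ holds whenever $MZ=_\cT NZ$ for all $Z\in\Lamo$.

A combinatory algebra is assumed to have at least two elements. It is \emph{extensional} if two elements with the same applicative behaviour are equal.

\begin{fact}[see {\cite[Ch.~4--6, 8]{Bar84}}]\label{fact:lam}\
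\begin{enumerate}[(i)]
\item An extensional combinatory algebra is a \lam-model in a unique way. For consistent $\cT$, the algebra $\Lamo/\cT$ is extensional exactly when $\cT$ is closed under the $\omega$-rule. In that case each closed term denotes its own class, and the theory of the model is $\cT$.
\item A term is solvable exactly when it has a head normal form. If $MN$ or $M[N/x]$ is solvable, then so is $M$.
\item \emph{(Scott)} A non-empty proper subset of $\Lamo$ that is closed under $\beta$-conversion is undecidable.
\item \emph{(Kleene)} From a program for a total computable sequence $(M_n)_{n\in\nat}$ of closed terms, one can compute $G\in\Lamo$ such that $G\comb c_n=_\beta M_n$ for all $n$.
\end{enumerate}
\end{fact}

\subsection{Recursion theory}

We fix any acceptable numbering of Turing machines. We call the numbers \emph{programs} and write $\{a\}(b)$ for the result of running $a$ on $b$. Terms and other finite objects are identified with their codes, and ``r.e.'' means recursively enumerable. A \emph{computation of $y$ from $x$} is a partial recursive function, defined at least on the inputs under consideration. An r.e.\ set is always given by an index.

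We use the recursion theorem, an $s$-$m$-$n$ function that is strictly increasing in its last argument, and the following theorem. All three can be found in~\cite{Rog67}.

\begin{fact}[Rice--Shapiro]\label{fact:rs}
Let $\mathcal C$ be a class of r.e.\ sets whose set of indices is r.e. Then an r.e.\ set belongs to $\mathcal C$ if and only if one of its finite subsets does.
\end{fact}

\section{Kleene Models}\label{sec:kleene}

\subsection{Barendregt's problem}

The following definition is our formulation of the problem.

\begin{defi}\label{def:kleene}\
\begin{enumerate}[(i)]
\item A \emph{Kleene model} is a pair $(A,\sim)$, where $A\subseteq\nat$ and $\sim$ is an equivalence on $A$, such that:
\begin{itemize}
\item $\{a\}(b)$ is defined and belongs to $A$, for all $a,b\in A$;
\item $\sim$ is a congruence for this application;
\item $A/{\sim}$ is an extensional combinatory algebra.
\end{itemize}
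\item Fix $o\in A$ in the class denoted by $\Om$. For a program $e$, let $e[a]$ be $\{e\}(a)$ if this is defined, and $o$ otherwise. We say that $e$ \emph{acts on} the model if $e[a]\in A$ for all $a\in A$, and $a\sim b$ implies $e[a]\sim e[b]$.
\item The model is \emph{complete} if, from every program $e$ acting on it, one can compute $e'\in A$ such that $\{e'\}(a)\sim e[a]$ for all $a\in A$.
\item The model is \emph{effectively hard} if, from every $a\in A$, one can compute a closed \lam-term denoting the class of $a$.
\end{enumerate}
\end{defi}

We are looking for a Kleene model that is complete and effectively hard. Whether one exists is a question about \lam-theories.

\begin{defi}\label{def:church}
Let $\cT$ be a \lam-theory.
\begin{enumerate}[(i)]
\item For a partial recursive map $\psi$ from $\Lamo$ to $\Lamo$, let $\bar\psi(M)$ be $\psi(M)$ if this is defined, and $\Om$ otherwise. We call $\psi$ an \emph{effective operation} modulo $\cT$ if $M=_\cT N$ implies $\bar\psi(M)=_\cT\bar\psi(N)$.
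\item A closed term $G$ \emph{defines} $\psi$ if $GM=_\cT\bar\psi(M)$ for all $M\in\Lamo$.
\item We call $\cT$ a \emph{Church theory} if it is consistent, it is closed under the $\omega$-rule, and from a program for an effective operation one can compute a term defining it.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:reduction}
A \lam-theory is the theory of a complete and effectively hard Kleene model if and only if it is a Church theory. In that case the carrier $A$ can be chosen decidable.
\end{prop}

\begin{proof}
$(\Leftarrow)$ Let $\cT$ be a Church theory, and identify $\Lamo$ with $\nat$ by a computable bijection. Take a computable $s(i,n)$, strictly increasing in $n$, such that $s(i,n)$ run on $x$ behaves as $i$ run on $\tuple{n,x}$. By the recursion theorem there is a program $i$ that, on input $\tuple{M,x}$, searches for $N$ with $s(i,N)=x$ and returns $s(i,MN)$. The map $\kappa(M)=s(i,M)$ is computable and injective, its range $A$ is decidable, and
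\[
 \{\kappa(M)\}(\kappa(N))=\kappa(MN).
\]
Let $\kappa(M)\sim\kappa(N)$ hold when $M=_\cT N$. By Fact~\ref{fact:lam}(i) this is a Kleene model with theory $\cT$, and $\kappa^{-1}$ shows that it is effectively hard. If $e$ acts on it, then $\kappa^{-1}\circ\{e\}\circ\kappa$ is an effective operation. We compute a term $G$ defining it and take $e'=\kappa(G)$.

$(\Rightarrow)$ Let $\cT$ be the theory of the model. By hardness the model is isomorphic to $\Lamo/\cT$, so $\cT$ is consistent and closed under the $\omega$-rule. The isomorphism is computable on representatives in both directions. One direction is effective hardness. For the other, translate a closed term into a combination of $\comb K$ and $\comb S$, and evaluate it on fixed representatives of these combinators. An effective operation is thus turned into a program acting on the model, and completeness provides a defining term.
\end{proof}

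\begin{exas}\
\begin{enumerate}[(i)]
\item The map $\kappa$ turns every consistent theory closed under the $\omega$-rule into an effectively hard Kleene model. Application in this model only builds a new program and never runs its argument. This is how strictness is avoided, as it is for addressing machines.
\item The same device applies to the computable elements of $\cD_\infty$. The resulting model is complete, by the argument of Myhill and Shepherdson. Its theory is sensible, so by the next proposition it is not effectively hard.
\end{enumerate}
\end{exas}

\subsection{What cannot be required}

One might hope for a model that contains all the programs acting on it, and not only programs equivalent to them. One might also hope for a familiar theory. Neither is possible.

\begin{prop}\label{prop:limits}\
\begin{enumerate}[(i)]
\item For every Kleene model $(A,\sim)$, some program outside $A$ acts on it.
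\item A Church theory is not r.e.
\item A Church theory is not semi-sensible.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix $b\in A$. By the recursion theorem, there is a program $e$ that diverges on input $e$ and returns $b$ on all other inputs. Since $\{e\}(e)$ is undefined, $e\notin A$. Hence $e$ is constant on $A$, and acts on the model.

(ii) Suppose that the Church theory $\cT$ is r.e., and choose a closed $B\neq_\cT\Om$. Let $\psi(M)$ be $B$ if $M=_\cT\comb I$, and undefined otherwise. This is an effective operation, so some $G$ defines it. Then $M\neq_\cT\comb I$ is equivalent to $GM=_\cT\Om$. The class of $\comb I$ is therefore decidable, against Fact~\ref{fact:lam}(iii).

(iii) Suppose that $\cT$ is semi-sensible. Let $\psi(M)$ be $\comb I$ if at least one of $M\comb K$ and $M\comb F$ is solvable, and undefined otherwise. This is an effective operation. Let $G$ define it, and put $H=\lambda xy.G(\lambda z.zxy)$. Then $H\comb I\Om$ and $H\Om\comb I$ are solvable, and $H\Om\Om$ is not. In particular $Hxy$ has a head normal form. If its head variable is $x$, then $H\Om\comb I$ is unsolvable. If it is $y$, then $H\comb I\Om$ is unsolvable. Otherwise $H\Om\Om$ is solvable. Each case is contradictory.
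\end{proof}

So a solution has to give a computational meaning to some unsolvable terms. We obtain this meaning from a model.

\section{A Continuous Model via Recursive Atoms}\label{sec:model}

The model belongs to the class introduced by Krivine~\cite{Kri93}. We give a direct definition, in which the type $a_1\to\cdots\to a_k\to\ast$ is written as the sequence $(a_1,\dots,a_k,\emptyset,\emptyset,\dots)$.

\subsection{Tokens}

\begin{defi}\label{def:tokens}\
\begin{enumerate}[(i)]
\item The set $\Tok$ of \emph{tokens} is the least set containing two \emph{atoms} $\pp,\qq$ and all sequences $\alpha=(\alpha_1,\alpha_2,\dots)$ of finite sets of tokens in which almost every $\alpha_i$ is empty. The sets $\alpha_i$ are the \emph{components} of $\alpha$. The sequence with only empty components is written $\ast$.
\item The atoms are given components too:
\[
 \pp_2=\pp_3=\{\pp\},\qquad \qq_2=\qq_4=\{\qq\},
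\]
and all their other components are empty.
\item The \emph{length} $|\alpha|$ is the least $k\ge0$ such that $\alpha_i=\emptyset$ for all $i>k$. Atoms have \emph{rank} $0$. The rank of a sequence is the least positive integer exceeding the ranks of all members of its components.
\item For a token $\alpha$ and a finite set $a$ of tokens, we put
\[
 \alpha^+=(\alpha_2,\alpha_3,\dots),\qquad a\cons\alpha=(a,\alpha_1,\alpha_2,\dots).
\]
We write $\alpha^{(k)}$ for the result of applying $(\cdot)^+$ to $\alpha$ a total of $k$ times.
\item The relation $\le$ is the least one containing $\pp\le\pp$ and $\qq\le\qq$ and closed under the rule
\[
 \frac{\forall i\ \ \forall\beta'\in\beta_i\ \ \exists\alpha'\in\alpha_i\ .\ \beta'\le\alpha'}{\alpha\le\beta}.
\]
For $V\subseteq\Tok$ we put $\dn V=\{\alpha\mid\exists\beta\in V.\,\alpha\le\beta\}$, and we write $\dn\alpha$ for $\dn\{\alpha\}$.
\end{enumerate}
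\end{defi}

\begin{lem}\label{lem:order}
The relation $\le$ is an r.e.\ preorder, and $\alpha\le\beta$ holds if and only if $\beta_i\subseteq\dn\alpha_i$ for all $i$.
\end{lem}

\begin{proof}
Derivations are finite, so the relation is r.e. Reflexivity follows by induction on the rank. For transitivity, let $\alpha\le\beta\le\gamma$, and use induction on the sum of the heights of the two derivations. If one of them is an axiom, there is nothing to prove. Otherwise, for each $\gamma'\in\gamma_i$ there are $\beta'\in\beta_i$ and $\alpha'\in\alpha_i$ with shorter derivations of $\gamma'\le\beta'\le\alpha'$, and we conclude by the rule.

In the stated equivalence, one direction is the rule. The other holds because the two axioms also satisfy the premise of the rule.
\end{proof}

It follows that tokens with the same components are equivalent for the preorder. This applies to $\alpha$ and $\alpha_1\cons\alpha^+$, and to $\alpha$ and $(a\cons\alpha)^+$. It also follows that $\alpha\le\ast$ for every $\alpha$, and that
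\begin{equation}\label{eq:cons}
 a\cons\gamma\le\alpha\iff \alpha_1\subseteq\dn a\ \text{ and }\ \gamma\le\alpha^+ .
\end{equation}

\subsection{The model}

\begin{defi}\
\begin{enumerate}[(i)]
\item $\cD$ is the complete lattice of downward closed subsets of $\Tok$, ordered by inclusion. Its bottom is $\bot=\emptyset$, its top is $\top=\dn\ast$, and its compact elements are the sets $\dn a$ with $a$ finite.
\item For $x,y\in\cD$ and a Scott-continuous $f:\cD\to\cD$, define
\[
 x\cdot y=\{\gamma\mid a\cons\gamma\in x\text{ for some finite }a\subseteq y\},\qquad
 \gr(f)=\{\alpha\mid\alpha^+\in f(\dn\alpha_1)\}.
\]
\item An element of $\cD$ is \emph{computable} if it is an r.e.\ set.
\end{enumerate}
\end{defi}

By Lemma~\ref{lem:order}, both $x\cdot y$ and $\gr(f)$ are downward closed. Application is clearly continuous. It associates to the left.

\begin{lem}\label{lem:model}
Let $x,y,x_1,\dots,x_k\in\cD$, let $V\subseteq\Tok$, and let $\alpha$ be a token.
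\begin{enumerate}[(i)]
\item $\dn V\cdot y=\dn\{\beta^+\mid\beta\in V,\ \beta_1\subseteq y\}$.
\item $\alpha\in x$ if and only if $\alpha^+\in x\cdot\dn\alpha_1$.
\item The maps $\gr$ and $x\mapsto(y\mapsto x\cdot y)$ are mutually inverse isomorphisms between the space of continuous functions $[\cD\to\cD]$ and $\cD$.
\item If $k\ge|\alpha|$, then $\alpha\in x$ if and only if $x\cdot\dn\alpha_1\cdots\dn\alpha_k=\top$.
\item If $k\ge|\alpha|$, then $\dn\alpha\cdot x_1\cdots x_k$ is $\top$ when $\alpha_i\subseteq x_i$ for all $i\le k$, and $\bot$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is immediate from~\eqref{eq:cons}.

(ii) If $\alpha\in x$, then $\alpha_1\cons\alpha^+\in x$. Conversely, if $a\subseteq\dn\alpha_1$ and $a\cons\alpha^+\in x$, then $\alpha\le a\cons\alpha^+$ by Lemma~\ref{lem:order}, so $\alpha\in x$.

(iii) Both maps are monotone. By (ii), the graph of $y\mapsto x\cdot y$ is $x$. By continuity, $\gr(f)\cdot y=\bigcup\{f(\dn a)\mid a\subseteq y\text{ finite}\}=f(y)$.

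(iv), (v) Iterate (ii) and (i) respectively, and observe that $\alpha^{(k)}=\ast$.
\end{proof}

Thus $\cD$ is an extensional \lam-model, in which abstraction is interpreted by $\gr$. We write $\Int M$ for the denotation of a closed term $M$, and use \lam-notation freely for elements of $\cD$.

\begin{defi}
We let $\cU$ be the \lam-theory of $\cD$.
\end{defi}

\begin{rem}
Lemmas~\ref{lem:order} and~\ref{lem:model} remain true if the atoms are omitted, and the model is then Scott's $\cD_\infty$. With the atoms, $\cD$ is still an inverse limit of finite lattices in the sense of~\cite{Sco72}. Let $X_0$ consist of the eight tokens $\pp^{(k)}$ and $\qq^{(k)}$ with $k\ge0$, and let
\[
 X_{n+1}=X_n\cup\{a\cons\alpha\mid a\subseteq X_n,\ \alpha\in X_n\}.
\]
The lattice of downward closed subsets of $X_{n+1}$ is isomorphic to the function space of the one of $X_n$, and every token is equivalent to a member of some $X_n$. We will not need this description.
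\end{rem}

\begin{lem}\label{lem:re}
For $M\in\Lamo$, the set $\Int M$ is r.e., uniformly in $M$.
\end{lem}

\begin{proof}
Consider arbitrary terms $M$, and valuations $\rho$ that send each free variable to some $\dn a$ with $a$ finite. The relation $\alpha\in\Int M_\rho$ is generated by the following finitary clauses:
\begin{itemize}
\item $\alpha\in\Int x_\rho$ if $\alpha\in\rho(x)$;
\item $\alpha\in\Int{PQ}_\rho$ if $a\cons\alpha\in\Int P_\rho$ for some finite $a\subseteq\Int Q_\rho$;
\item $\alpha\in\Int{\lambda x.P}_\rho$ if $\alpha^+\in\Int P_{\rho[x:=\dn\alpha_1]}$.
\end{itemize}
Hence it is r.e.
\end{proof}

The next section proves the converse.

\section{Definability via Fixed Point Analysis}\label{sec:def}

\subsection{Two fixed point combinators}

In $\comb Y$, a term receives itself as its first argument. We compare it with a combinator in which a term receives itself as its second argument:
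\[
 \comb Z=\lambda f.\big(\lambda vu.f(u\Om u)\big)\,\Om\,\big(\lambda vu.f(u\Om u)\big).
\]
Each atom has an empty first component and occurs in its own second component. For this reason only $\comb Z$ detects the atoms.

\begin{nota}
We put $\pi=\dn\{\pp^{(2)},\qq^{(2)}\}$. Since $\pp^{(2)}=(\{\pp\},\emptyset,\dots)$ and $\qq^{(2)}=(\emptyset,\{\qq\},\emptyset,\dots)$, Lemma~\ref{lem:model}(i) gives
\begin{equation}\label{eq:pi}
 \pi\cdot x\cdot y=\begin{cases}\top,&\text{if }\pp\in x\text{ or }\qq\in y,\\ \bot,&\text{otherwise.}\end{cases}
\end{equation}
For $f,x\in\cD$ we write $f^n(x)$ for the result of applying $f$ to $x$ a total of $n$ times.
\end{nota}

\begin{lem}\label{lem:fix}
Let $f\in\cD$.
\begin{enumerate}[(i)]
\item $\Int{\comb Y}\cdot f=\bigcup_nf^n(\bot)$. In particular, $\Int\Om=\bot$.
\item Assume that $\sigma^{(2)}\in f\cdot\dn\sigma^{(2)}$ for both atoms $\sigma$. Then the sequence $f^n(\pi)$ is increasing, and $\Int{\comb Z}\cdot f=\bigcup_nf^n(\pi)$.
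\end{enumerate}
\end{lem}

\begin{proof}
The two items share most of their proof. For (i), let $k=1$ and $x\star y=x\cdot y$. For (ii), let $k=2$ and $x\star y=x\cdot\bot\cdot y$; here we use $\Int\Om=\bot$, which is obtained in (i). Let $X$ be $\lambda u.f(u\star u)$ in the first case, and $\lambda vu.f(u\star u)$ in the second. In both cases
\[
 X\star y=f\cdot(y\star y)\quad\text{for all }y,
\]
and the element to be computed is $g=X\star X$, a fixed point of $f$.

Call a token $\alpha$ \emph{active} if $\alpha\in X$, $\alpha_k\subseteq X$, and $\alpha_i=\emptyset$ for $i<k$. By Lemma~\ref{lem:model}(i),
\[
 g=\dn\{\alpha^{(k)}\mid\alpha\text{ active}\}.
\]

\emph{Claim.} If $f\cdot h\subseteq h$, and $\sigma^{(k)}\in h$ for every active atom $\sigma$, then $g\subseteq h$.

We prove $\alpha^{(k)}\in h$ for all active $\alpha$, by induction on the rank. For atoms this is assumed. Let $\alpha$ be an active sequence, and put $a=\alpha_k$. From $\alpha\in X$ and Lemma~\ref{lem:model}(ii) we get
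\[
 \alpha^{(k)}\in X\star\dn a=f\cdot(\dn a\star\dn a).
\]
By Lemma~\ref{lem:model}(i), the element $\dn a\star\dn a$ is the downward closure of the tokens $\beta^{(k)}$ such that $\beta\in a$, $\beta_k\subseteq\dn a$, and $\beta_i=\emptyset$ for $i<k$. Since $\dn a\subseteq X$, every such $\beta$ is active, and its rank is smaller than that of $\alpha$. So $\dn a\star\dn a\subseteq h$, whence $\alpha^{(k)}\in f\cdot h\subseteq h$. This proves the claim.

(i) Let $h=\bigcup_nf^n(\bot)$ be the least fixed point of $f$, so that $h\subseteq g$. If an atom $\sigma$ belongs to $X$, then $\sigma_1=\emptyset$ gives
\[
 \sigma^+\in X\cdot\bot=f\cdot(\bot\cdot\bot)=f\cdot\bot\subseteq h.
\]
By the claim, $g=h$. Finally, $\Om=_\beta\comb{YI}$ denotes the least fixed point of the identity.

(ii) The assumption gives $\pi\subseteq f\cdot\pi$. So the sequence is increasing, and its union $h$ is a fixed point of $f$ containing $\pp^{(2)}$ and $\qq^{(2)}$. By the claim, $g\subseteq h$.

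Conversely, let $\sigma$ be an atom. Since $\sigma_1=\emptyset$ and $\sigma_2=\{\sigma\}$, we have $\dn\sigma\star\dn\sigma=\dn\sigma^{(2)}$. Hence
\[
 X\cdot\dn\sigma_1\cdot\dn\sigma_2=X\star\dn\sigma=f\cdot\dn\sigma^{(2)}.
\]
By assumption this set contains $\sigma^{(2)}$, so $\sigma\in X$ by Lemma~\ref{lem:model}(ii). Thus both atoms are active, and $\pi\subseteq g$. As $g$ is a fixed point, $h\subseteq g$.
\end{proof}

\subsection{Tests and unions}

A \emph{test for} a token $\alpha$ is a closed term $T$ such that $\Int T\cdot x$ is $\top$ when $\alpha\in x$, and $\bot$ otherwise. For a term or an element $x$, we write $\hat x$ for $\lambda z_1z_2z_3z_4.x$, with $z_1,\dots,z_4$ fresh. The atoms have length at most $4$, so Lemma~\ref{lem:model}(iv) gives
\begin{equation}\label{eq:hat}
 \pp\in\hat x\iff x=\top\iff\qq\in\hat x .
\end{equation}

\begin{lem}\label{lem:tests}
Define
\begin{gather*}
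 \comb P=\comb{ZI},\qquad T_\pp=\lambda x.\comb Px\Om,\qquad T_\qq=\lambda x.\comb P\Om x,\\
 \comb{Top}=T_\pp(\lambda vu.u\Om u),\qquad
 \comb{And}=\lambda xy.T_\pp(\lambda vuw.u\,\Om\,\hat x\,\hat y).
\end{gather*}
\begin{enumerate}[(i)]
\item $\Int{\comb P}=\pi$, and $T_\pp,T_\qq$ are tests for $\pp,\qq$.
\item $\Int{\comb{Top}}=\top$.
\item $\Int{\comb{And}}\cdot x\cdot y$ is $\top$ when $x=y=\top$, and $\bot$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply Lemma~\ref{lem:fix}(ii) to the identity, and then use~\eqref{eq:pi}.

For the other two items, Lemma~\ref{lem:model}(iv) says that an element $G$ contains $\pp$ exactly when $G\cdot\bot\cdot\dn\pp\cdot\dn\pp=\top$.

(ii) For $G=\lambda vu.u\bot u$, this value is $\dn\pp\cdot\bot\cdot\dn\pp\cdot\dn\pp=\top$.

(iii) For $G=\lambda vuw.u\bot\hat x\hat y$, the value is $\dn\pp\cdot\bot\cdot\hat x\cdot\hat y$. By Lemma~\ref{lem:model}(v) and~\eqref{eq:hat}, it is $\top$ exactly when $x=y=\top$.
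\end{proof}

The element $\pi$ only distinguishes two outcomes. To obtain the union of arbitrary elements, we feed them the same arguments until one of them becomes $\top$. The recursion has no base case in the syntax, and the combinator $\comb Z$ supplies one.

\begin{lem}\label{lem:union}
Define
\begin{gather*}
 \comb N=\lambda xz.\lambda z_1z_2z_3z_4.xz_1z_2z_3z_4z,\qquad
 \comb J=\lambda jxyz.j(\comb Nxz)(\comb Nyz),\\
 \comb{Or}=\lambda xy.\comb Z\,\comb J\,\hat x\,\hat y .
\end{gather*}
Then $\Int{\comb{Or}}\cdot x\cdot y=x\cup y$ for all $x,y\in\cD$.
\end{lem}

\begin{proof}
Write $N=\Int{\comb N}$ and $J=\Int{\comb J}$. We first check the assumption of Lemma~\ref{lem:fix}(ii). For an atom $\sigma$ we have
\[
 (N\cdot\dn\sigma\cdot\bot)\cdot\dn\sigma_1\cdots\dn\sigma_4=\dn\sigma\cdot\dn\sigma_1\cdots\dn\sigma_4\cdot\bot=\top,
\]
so $\sigma\in N\cdot\dn\sigma\cdot\bot$. By Lemma~\ref{lem:model}(v), it follows that
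\begin{align*}
 (J\cdot\dn\pp^{(2)})\cdot\dn\pp\cdot\bot\cdot\bot&=\dn\pp^{(2)}\cdot(N\cdot\dn\pp\cdot\bot)\cdot(N\cdot\bot\cdot\bot)=\top,\\
 (J\cdot\dn\qq^{(2)})\cdot\bot\cdot\dn\qq\cdot\bot&=\dn\qq^{(2)}\cdot(N\cdot\bot\cdot\bot)\cdot(N\cdot\dn\qq\cdot\bot)=\top.
\end{align*}
By Lemma~\ref{lem:model}(iv), these equations say that $\sigma^{(2)}\in J\cdot\dn\sigma^{(2)}$ for both atoms.

Hence $\Int{\comb{Or}}\cdot x\cdot y$ is the union of the increasing sequence
\[
 j_n(x,y)=J^n(\pi)\cdot\hat x\cdot\hat y .
\]
By~\eqref{eq:pi} and~\eqref{eq:hat}, we have $j_0(x,y)=\top$ exactly when $x=\top$ or $y=\top$. Since $N\cdot\hat x\cdot z=\widehat{x\cdot z}$, we also have $j_{n+1}(x,y)\cdot z=j_n(x\cdot z,\,y\cdot z)$.

Now let $\alpha$ be a token and $n\ge|\alpha|$. Using Lemma~\ref{lem:model}(iv) in the first and last steps,
\begin{align*}
 \alpha\in j_n(x,y)
 &\iff j_0(x\cdot\dn\alpha_1\cdots\dn\alpha_n,\ y\cdot\dn\alpha_1\cdots\dn\alpha_n)=\top\\
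 &\iff x\cdot\dn\alpha_1\cdots\dn\alpha_n=\top\ \text{ or }\ y\cdot\dn\alpha_1\cdots\dn\alpha_n=\top\\
 &\iff\alpha\in x\cup y .
\end{align*}
This holds for all large $n$, so the union of the sequence is $x\cup y$.
\end{proof}

\subsection{Computable elements}

\begin{lem}\label{lem:compact}
From a token $\alpha$ one can compute a test $T_\alpha$ for $\alpha$, and a closed term $E_\alpha$ denoting $\dn\alpha$. From a finite set $a$ of tokens one can compute a closed term $E_a$ denoting $\dn a$.
\end{lem}

\begin{proof}
Given the terms $E_\beta$ for $\beta\in a$, we obtain $E_a$ by combining them with $\comb{Or}$, starting from $E_\emptyset=\Om$.

We define $T_\alpha$ and $E_\alpha$ by recursion on the rank. Let $k=|\alpha|$. The tests for the atoms are those of Lemma~\ref{lem:tests}. If $\alpha$ is not an atom, let
\[
 T_\alpha=\lambda x.\comb{And}\;\comb{Top}\;(x\,E_{\alpha_1}\cdots E_{\alpha_k}).
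\]
This only involves tokens of smaller rank, and it is a test for $\alpha$ by Lemma~\ref{lem:model}(iv). For every $\alpha$, atom or not, let
\[
 E_\alpha=\lambda x_1\dots x_k.\bigwedge_{i\le k}\ \bigwedge_{\beta\in\alpha_i}T_\beta\,x_i,
\]
where the conjunction is formed with $\comb{And}$, starting from $\comb{Top}$. Each $\beta$ occurring here is an atom or has smaller rank, so its test is available. By Lemma~\ref{lem:model}(v), the elements $\Int{E_\alpha}$ and $\dn\alpha$ agree on all lists of $k$ arguments. By extensionality they are equal.
\end{proof}

\begin{thm}[Definability]\label{thm:universal}
An element of $\cD$ is computable if and only if it is the denotation of a closed \lam-term. Moreover, from an r.e.\ set $V$ of tokens one can compute a closed term $E_V$ denoting $\dn V$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:re}, it suffices to prove the second statement. Let $a_n$ be the finite set of tokens enumerated into $V$ within $n$ steps. By Lemma~\ref{lem:compact} and Fact~\ref{fact:lam}(iv), we can compute a closed term $G$ with $G\comb c_n=_\beta E_{a_n}$ for all $n$. Put
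\[
 R=\lambda rn.\comb{Or}\,(Gn)\,(r(\comb{Succ}\,n)),\qquad E_V=\comb Y\,R\,\comb c_0 .
\]
By Lemma~\ref{lem:union} and induction on $m$, for all $n$ we have
\[
 \Int R^m(\bot)\cdot\Int{\comb c_n}=\bigcup_{n\le i<n+m}\dn a_i .
\]
Lemma~\ref{lem:fix}(i) now gives $\Int{E_V}=\bigcup_i\dn a_i=\dn V$.
\end{proof}

\section{Complete Models via Effective Operations}\label{sec:main}

\subsection{Constructing the Kleene model}

\begin{thm}\label{thm:church}
The theory $\cU$ is a Church theory. It is maximal among consistent \lam-theories, and it is $\Pi^0_2$-complete.
\end{thm}

\begin{proof}
\emph{Consistency.} We have $\Int\Om\neq\Int{\comb{Top}}$.

\emph{The $\omega$-rule.} Suppose that $MZ=_\cU NZ$ for all closed $Z$. Under any valuation, the denotations of $M$ and $N$ then agree on all compact arguments, by Lemma~\ref{lem:compact}. By continuity and extensionality they are equal.

\emph{Effective operations.} Let $\psi$ be an effective operation modulo $\cU$. By Theorem~\ref{thm:universal}, it induces a function $f$ on the computable elements of $\cD$, given by $f(\Int M)=\Int{\bar\psi(M)}$. Since $\Int\Om$ is empty, for every r.e.\ set $V$ of tokens we have
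\[
 \alpha\in f(\dn V)\iff\psi(E_V)\text{ is defined and }\alpha\in\Int{\psi(E_V)} .
\]
By Lemma~\ref{lem:re}, this condition is r.e.\ in $\alpha$, an index of $V$ and a program for $\psi$. For fixed $\alpha$, it depends only on the set $V$. Fact~\ref{fact:rs} therefore gives, for every computable $x$,
\[
 f(x)=\bigcup\{f(\dn a)\mid a\subseteq x\text{ finite}\}.
\]
Let $V_\psi=\{a\cons\alpha\mid\alpha\in f(\dn a)\}$. This set is r.e., and an index for it can be computed from a program for $\psi$. By Lemma~\ref{lem:model}(i) and the last equation, $\dn V_\psi\cdot x=f(x)$ for all computable $x$. So the term $E_{V_\psi}$ defines $\psi$.

\emph{Maximality.} Let $\cT$ be a theory strictly containing $\cU$. Then $\cT$ equates two closed terms $M,N$ for which there is a token $\alpha\in\Int M\setminus\Int N$. Applying the test $T_\alpha$, we get $\comb{Top}=_\cT\Om$. Hence
\[
 x=_\cT\comb{Or}\,x\,\Om=_\cT\comb{Or}\,x\,\comb{Top}=_\cT\comb{Top},
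\]
and $\cT$ is inconsistent.

\emph{Complexity.} Equality of r.e.\ sets is $\Pi^0_2$, so $\cU$ is $\Pi^0_2$ by Lemma~\ref{lem:re}. For $n\in\nat$, let $\gamma_n$ be the token whose only non-empty component is $\{\ast\}$, in position $n+1$. By Lemma~\ref{lem:order}, these tokens are pairwise incomparable. So an r.e.\ set $B\subseteq\nat$ equals $\nat$ exactly when $\dn\{\gamma_n\mid n\in B\}=\dn\{\gamma_n\mid n\in\nat\}$. By Theorem~\ref{thm:universal}, this reduces the $\Pi^0_2$-complete totality problem to $\cU$.
\end{proof}

Together with Proposition~\ref{prop:reduction} and its proof, this gives the main result.

\begin{thm}\label{thm:main}
For every acceptable numbering of Turing machines, there is a complete and effectively hard Kleene model. Its carrier is decidable, its equality is $\Pi^0_2$, and it is isomorphic to the closed term model of $\cU$ and to the computable part of $\cD$.
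\end{thm}

\begin{exas}\
\begin{enumerate}[(i)]
\item The relation $M\neq_\cU\Om$ is r.e., since it says that $\Int M$ is non-empty. Hence there is a closed term $G$ with $G\Om=_\cU\Om$ and $GM=_\cU\comb I$ for every closed $M\neq_\cU\Om$.
\item The term $\comb{Or}\,\comb I\,\Om$ is unsolvable, since $\comb{ZJ}$ produces abstractions forever. It is equal to $\comb I$ in $\cU$, in agreement with Proposition~\ref{prop:limits}(iii).
\item On terms that have a normal form, $\cU$ coincides with $\beta\eta$-conversion. By B\"ohm's theorem, this holds for every consistent extensional theory.
\end{enumerate}
\end{exas}

\begin{rem}
Let $X$ be $\Lamo/\cU$, regarded as a modest set whose realizers are the codes of terms. The realizers of $X^X$ are the programs for total effective operations. Theorem~\ref{thm:church} therefore says, in particular, that the map $X\to X^X$ given by application is an isomorphism. In the effective topos~\cite{Hyl82}, the closed terms modulo $\cU$ thus form a set on which \emph{every} function is \lam-definable.
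\end{rem}

\subsection{Kleene's theorem at all finite types}

We now compare the two formalisms on the usual functionals over the natural numbers. Types are generated from a ground type $\iota$ by the arrow.

\begin{defi}\
\begin{enumerate}[(i)]
\item Consider a set of \emph{realizers} with a possibly partial application, and a relation $\Vdash$ between realizers and elements of $F_\iota=\nat\cup\{\bot\}$. A realizer $r$ \emph{realizes} a function $f:F_\sigma\to F_\tau$, written $r\Vdash f$, if $rs$ is defined and $rs\Vdash f(d)$ whenever $s\Vdash d$. The set $F_{\sigma\to\tau}$ consists of the functions that have a realizer.
\item The \emph{Turing functionals} are obtained from programs and Kleene's application. Here $e\Vdash n$ if $\{e\}(0)=n$, and $e\Vdash\bot$ if $\{e\}(0)$ is undefined.
\item The \emph{\lam-functionals} are obtained from closed terms. Here $M\Vdash n$ if $M=_\cU\comb c_n$, and $M\Vdash\bot$ if $M=_\cU\Om$.
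\end{enumerate}
\end{defi}

Let $S_\sigma$ be the hierarchy of effectively given Scott domains over the flat domain $S_\iota=\nat\cup\{\bot\}$. Write $K_\sigma$ for the compact elements of $S_\sigma$, and $K(d)$ for those below $d$. The element $d$ is \emph{computable} if $K(d)$ is r.e. Ershov's theorem states that the Turing functionals form the type structure of computable elements of the domains $S_\sigma$; see~\cite{Ers77,LN15}.

\begin{thm}\label{thm:higher}
The \lam-functionals and the Turing functionals coincide at every type.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:universal}, we may take the computable elements of $\cD$ as realizers in place of closed terms. We then argue as for Scott's graph model (see~\cite{Sco76,LN15}). By induction on $\sigma$, we identify the \lam-functionals of type $\sigma$ with the computable elements of $S_\sigma$. At the same time we construct computable continuous maps $e_\sigma:S_\sigma\to\cD$ and $r_\sigma:\cD\to\mathcal P(K_\sigma)$ such that, for computable $d$ and $x$,
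\[
 e_\sigma(d)\Vdash d,\qquad\text{and}\qquad x\Vdash d\ \text{ implies }\ r_\sigma(x)=K(d).
\]

\emph{Ground type.} Let $e_\iota(n)=\Int{\comb c_n}$ and $e_\iota(\bot)=\bot$. Choose a closed term $Q$ such that $Q\comb c_m\comb c_n$ is $\beta$-convertible to $\comb K$ if $m=n$, and to $\comb F$ otherwise. Put
\[
 r_\iota(x)=\{\bot\}\cup\{n\mid\ast\in\Int Q\cdot x\cdot\Int{\comb c_n}\cdot\top\cdot\bot\}.
\]
This is correct on numerals. It is correct on $x=\bot$ by monotonicity, since $\bot\subseteq\Int{\comb c_{n+1}}$ for each $n$.

\emph{Type $\sigma\to\tau$.} For $f\in S_{\sigma\to\tau}$, put
\[
 e_{\sigma\to\tau}(f)=\gr\Big(x\mapsto\bigcup\{e_\tau(l)\mid k\in r_\sigma(x),\ l\in K(f(k))\}\Big).
\]
If $x\Vdash d$, then $e_{\sigma\to\tau}(f)\cdot x=e_\tau(f(d))$ by continuity. So every computable $f$ is realized.

Conversely, suppose that $x$ realizes a function $g$. Then $K(g(d))=r_\tau(x\cdot e_\sigma(d))$ for all computable $d$. The right-hand side is computable and continuous in $d$, so $g$ is the restriction of a unique computable $f\in S_{\sigma\to\tau}$.

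Finally, for arbitrary $x$, let $r_{\sigma\to\tau}(x)$ be the set of consistent finite joins of step functions $k\searrow l$ with $l\in r_\tau(x\cdot e_\sigma(k))$. When $x$ realizes $f$, this set is $K(f)$.
\end{proof}

\section{Quotients of Addressing Machines}\label{sec:am}

We recall the formalism of~\cite{DIM22}. An \emph{addressing machine} is a triple $\tuple{\vec R,P,T}$. It has finitely many registers $\vec R$, each empty or holding an address, a program $P$, and a tape $T$, which is a finite list of addresses. A fixed bijection $\#$, the \emph{address table map}, sends machines to addresses. We write $\mathsf M@T$ for the machine $\mathsf M$ with $T$ appended to its tape, and $a\cdot b$ for the address of $\#^{-1}(a)@[b]$. Machines run by the rules
\begin{align*}
 \tuple{\vec R,\ \ins{Load}\ i;P,\ [a,\vec b\,]}&\to\tuple{\vec R[R_i:=a],P,[\vec b\,]},\\
 \tuple{\vec R,\ k\leftarrow\ins{App}(i,j);P,\ T}&\to\tuple{\vec R[R_k:=R_i\cdot R_j],P,T},\\
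 \tuple{\vec R,\ \ins{Call}\ i,\ T}&\to\#^{-1}(R_i)@T .
\end{align*}
Programs never read an empty register, and a write to a register that does not exist is discarded. Reduction is deterministic and is preserved by appending to the tape. The \emph{indeterminate} $\mathsf x_n$ has $n+1$ empty registers, the empty program $\varepsilon$ and an empty tape. There are machines $\mathsf K$ and $\mathsf S$ whose programs load two and three arguments respectively, and transcribe the bodies of $\comb K$ and $\comb S$.

The concluding section of~\cite{DIM22} proposes two quotients and leaves their non-triviality open. One allows extensionality on all machines. The other identifies the machines that diverge on sufficiently many indeterminates. We impose both at once.

\begin{defi}\
\begin{enumerate}[(i)]
\item An address $a$ \emph{succeeds} on an infinite sequence $b_1,b_2,\dots$ if, for some $k$, the machine $\#^{-1}(a)@[b_1,\dots,b_k]$ reduces to a machine with empty program. It is \emph{unsolvable} if there is a sequence of addresses of indeterminates on which it does not succeed.
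\item Let $\approx$ be the least congruence on addresses such that:
\begin{enumerate}[(a)]
\item $\#\mathsf M\approx\#\mathsf N$ if $\mathsf M\to\mathsf N$;
\item $\#\mathsf M\approx\#\mathsf N$ if $\mathsf N$ is obtained from $\mathsf M$ by replacing addresses in its registers and tape with $\approx$-equivalent ones;
\item $a\approx b$ if $a\cdot c\approx b\cdot c$ for all $c$;
\item all unsolvable addresses are equivalent.
\end{enumerate}
\end{enumerate}
\end{defi}

A machine that diverges on some finite list of indeterminates has an unsolvable address. So $\approx$ contains both of the proposed relations.

\begin{thm}\label{thm:am}\
\begin{enumerate}[(i)]
\item For every address table map, $\#\mathsf K\not\approx\#\mathsf S$. Hence the addresses modulo $\approx$ form an extensional \lam-model.
\item For every computable address table map, there is a congruence satisfying \emph{(a)--(c)} whose quotient is isomorphic to $\Lamo/\cU$, with computable translations in both directions. In particular, every Turing-computable operation on addresses that respects this congruence is represented by an addressing machine.
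\end{enumerate}
\end{thm}

\begin{proof}
We interpret machines in a model $\mathcal E$, which is $\cD_\infty$ for (i) and $\cD$ for (ii). Fix an effective list $d_0,d_1,\dots$ of compact elements of $\mathcal E$ in which each of them occurs at a positive index. For register contents $\vec x\in\mathcal E^r$, with $\bot$ in the empty registers, put
\begin{align*}
 \Int\varepsilon(\vec x)&=d_r,&
 \Int{k\leftarrow\ins{App}(i,j);P}(\vec x)&=\Int P(\vec x[k:=x_i\cdot x_j]),\\
 \Int{\ins{Call}\ i}(\vec x)&=x_i,&
 \Int{\ins{Load}\ i;P}(\vec x)&=\gr\big(y\mapsto\Int P(\vec x[i:=y])\big).
\end{align*}
Let $v$ be the least map from addresses to $\mathcal E$ satisfying the continuous equations
\[
 v(\#\tuple{\vec R,P,[a_1,\dots,a_n]})=\Int P(v(\vec R))\cdot v(a_1)\cdots v(a_n).
\]
These equations give $v(a\cdot b)=v(a)\cdot v(b)$, so the kernel of $v$ is a congruence. They also give (a) and (b) for this kernel, as well as $v(\#\mathsf K)=\Int{\comb K}$ and $v(\#\mathsf S)=\Int{\comb S}$. Every compact element is the value of an indeterminate, so the kernel satisfies (c) too.

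(i) It remains to prove that unsolvable addresses have value $\bot$. Then the kernel of $v$ contains $\approx$, and it separates $\#\mathsf K$ from $\#\mathsf S$.

Since $\cD_\infty$ has no atoms, we can define a relation $\alpha\lhd a$ by recursion on the rank of $\alpha$. It holds if $a$ succeeds on every sequence $b_1,b_2,\dots$ such that $\alpha_i\lhd b_i$ for all $i$. Here, for a set $x$ of tokens, $x\lhd b$ means that $\beta\lhd b$ for all $\beta\in x$. We have:
\begin{enumerate}[(1)]
\item $\alpha\le\beta\lhd a$ implies $\alpha\lhd a$, by induction on the derivation of $\alpha\le\beta$;
\item $x\lhd a$ if and only if $x\cdot y\lhd a\cdot b$ whenever $y\lhd b$, by (1), the definition of application and Lemma~\ref{lem:model}(ii);
\item if $\mathsf M\to\mathsf N$ and $x\lhd\#\mathsf N$, then $x\lhd\#\mathsf M$;
\item if $\mathsf M$ has the empty program, then $\top\lhd\#\mathsf M$.
\end{enumerate}
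Suppose that $x_i\lhd R_i$ for each non-empty register. Then $\Int P(\vec x)\lhd\#\tuple{\vec R,P,[\,]}$, by induction on $P$: use (4) for $\varepsilon$, use (3) for $\ins{Call}$, and use (2) and (3) for the other two instructions. By (2), this extends to machines with arbitrary tapes. So each finite approximant $v_n$ of the least solution satisfies $v_n(a)\lhd a$ for all $a$, by induction on $n$. Hence $v(a)\lhd a$.

If $v(a)$ contains a token $\alpha$, then $\alpha\lhd a$. By (4), the address $a$ then succeeds on every sequence of indeterminates, so it is not unsolvable.

(ii) The equations for $v$ are effective, so $v(a)$ is r.e., uniformly in $a$. Theorem~\ref{thm:universal} translates $a$ into a closed term denoting $v(a)$. In the other direction, write a closed term as a combination of $\comb K$ and $\comb S$, and form the same combination of $\#\mathsf K$ and $\#\mathsf S$. The last assertion follows from Theorem~\ref{thm:church}.
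\end{proof}

\section{Conclusions and Further Works}

We have shown that Kleene's application carries an extensional \lam-model in which the closed \lam-terms account for all the machines that respect equality. The model is the computable part of a Scott domain given by three equations. In its theory, $\Om$ still means ``undefined'' and $\comb Y$ is still the least fixed point operator. Some other unsolvable terms, however, perform parallel computations. By Proposition~\ref{prop:limits}, this departure from the usual reading of unsolvability cannot be avoided.

That conclusion uses programs that may diverge. If Definition~\ref{def:church} is weakened so that only total programs have to be definable, sensible theories are still excluded. Indeed, the operation in the proof of Proposition~\ref{prop:limits}(iii) can be made total by returning a term that carries out the search, and is unsolvable when the search fails. We do not know whether some semi-sensible theory satisfies the weaker condition. The least theory closed under the $\omega$-rule is the first case to examine.

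The atoms $\pp$ and $\qq$ were chosen to make the proofs short. It would be interesting to characterize the finitely presented models in which all computable elements are definable, and to find an axiomatization of $\cU$ by finitely many equations and a natural infinitary rule.

Finally, Theorem~\ref{thm:am} answers the consistency questions of~\cite{DIM22}, but its second part assumes a computable address table map. An arbitrary map can store an oracle in a chain of addresses. We leave open which sets of elements of $\cD$ arise as the values of addressing machines when the map varies.

\end{document}
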